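\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{asmp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{Alexandrov spaces with more homology than the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quotients of the round $n$-sphere by finite groups whose
total mod $2$ Betti number is exponentially larger than $2^n$. Thus the
bound conjectured by Gromov for nonnegatively curved manifolds fails for
Alexandrov spaces even when the curvature is at least $1$. We also determine
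the exponential growth rate of the maximal total Betti number of quotients
of products of spheres by compact abelian groups acting linearly on the
factors. It is $3$ in characteristic two and $2$ in every other
characteristic.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

How much homology can a nonnegatively curved space carry?
Write $\beta(X;F)=\sum_i b_i(X;F)$ for the total Betti number of $X$ over a
field $F$. Gromov \cite{Gr} bounded $\beta(M;F)$ in terms of $n$ for all
closed $n$-manifolds $M$ of nonnegative curvature, and conjectured that the
best bound is $2^n$, the value for the torus. Abresch \cite{Ab} obtained a
bound of the form $\exp(O(n^3))$. Gromov's theorem was extended to Alexandrov
spaces by Liu and Shen \cite{LS}. Yamaguchi \cite{Ym} proved it again by means
of essential coverings, and Fujioka \cite{Fj} carried that method over to
extremal subsets.

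These arguments do not depend on the field, and they allow singularities.
There are also reasons to expect the number $2^n$ to govern singular spaces.
By a theorem of Perelman (see \cite{Le}), it is the largest possible number of
extremal points of an $n$-dimensional Alexandrov space of nonnegative
curvature. Yamaguchi \cite{Ym} proposed it as a bound on the size of a minimal
essential covering. In this paper we study how far the Betti numbers of such
spaces can exceed it.

A first example is the Kummer space $T^n/\{\pm1\}$, whose homology was computed
by Spanier \cite{Sp}. Its total mod $2$ Betti number is $(n-2)2^{n-1}+2$, which
is $18$ for $n=4$. Products of Kummer spaces give a growth of about $2.3^n$.
These examples start from all the homology of a torus, and products are not
available in positive curvature. Our first result shows that the bound fails
even for quotients of the round sphere.

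\begin{thm} \label{thm:sphere}
For $n=4m-1$, there is a finite $2$-group $G\subset SO(n+1)$ such that the
Alexandrov space $S^n/G$ of curvature $\ge 1$ satisfies
\[
   \beta(S^n/G;\F_2)\ \ge\ \frac{21^m}{17(3m+1)}.
\]
\end{thm}

Note that $21^{1/4}>2.14$. Taking suspensions, we obtain in every large
dimension $n$ an Alexandrov space of curvature $\ge1$ with total mod $2$ Betti
number greater than $2.14^n$. No abelian group can produce such growth
(Remark \ref{rem:abelian}).

In nonnegative curvature we have the following lower bounds.

\begin{thm} \label{thm:flat}
\begin{enumerate}
\item For every $n$, there is a subgroup $K$ of the group $(\mathbb Z/2)^n$
  generated by the coordinate reflections of $T^n$ such that
  \[ \beta(T^n/K;\F_2)\ge \frac{3^n}{17(n+1)}. \]
\item For $n=2m$, there is a quotient $X$ of a flat $n$-torus by a finite group
  of isometries such that
  \[ \beta(X;\F_3)\ge \frac{6^m}{17(m+1)}. \]
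\item For $n=3k$, there is a subtorus $K\subset SO(2)^{2k}$ such that
  $X=(S^2)^{2k}/K$ is simply connected, has dimension $n$, and satisfies
  \[ \beta(X;F)\ge \frac{2^n}{5\sqrt n}\qquad\text{for every field } F. \]
\end{enumerate}
\end{thm}

The first and the third of these are optimal in their class, up to a
polynomial factor.

\begin{thm} \label{thm:upper}
Let $M=S^{n_1}\times\cdots\times S^{n_m}$ with all $n_i\ge1$, let $K$ be a
closed abelian subgroup of $\prod_i O(n_i+1)$, and put $n=\dim M/K$. Then
\[
  \beta(M/K;F)\le
  \begin{cases} 2^n & \text{if } \operatorname{char}F\neq2,\\
                3^n & \text{if } \operatorname{char}F=2. \end{cases}
\]
\end{thm}

\begin{cor} \label{cor:rate}
Let $b(n,F)$ be the maximum of $\beta(M/K;F)$ over the $n$-dimensional spaces
in Theorem \ref{thm:upper}. As $n\to\infty$, $b(n,F)^{1/n}$ tends to $3$ if
$\operatorname{char}F=2$, and to $2$ otherwise.
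\end{cor}

The homology of the quotient of a single sphere was expressed through the
Tutte polynomial by Swartz \cite{Sw} for elementary abelian groups, and by
Hughes and Swartz \cite{HS} for tori. Upper bounds for quotients by finite
groups in arbitrary characteristic appear in the work of Kapon and Slutsky
\cite{KS} on negatively curved orbifolds.

Our results do not settle Gromov's conjecture for Riemannian manifolds, and
they do not give a bound of the form $C^n$ for general Alexandrov spaces. The
examples are singular, although they are collapsed limits of nonnegatively
curved manifolds (Remark \ref{rem:limit}). They show that a proof of the
conjecture over $\F_2$ or $\F_3$ must use more than triangle comparison. Over
$\F_2$ this remains so in positive curvature, even if a subexponential loss is
allowed.

For the lower bounds we do not compute the homology of the quotient. We start
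with a small space $Y$ on which an elementary abelian $p$-group $E$ acts, and
divide $Y^m$ by the kernel $K$ of a random linear map on $E^m$, as in the usual
construction of random codes. The group $E^m/K$ still acts, and Smith theory
reduces the problem to its fixed point set. This set is a union of strata of
$(Y/E)^m$. We bound its homology from below by an alternating sum in which the
sign is given by the rank of the isotropy group, rather than by the dimension.
An identity of Euler shows that these sums cannot all be small. For
Theorem \ref{thm:sphere} we take $Y$ so that $Y/E$ is the cone over a
$3$-sphere whose singular set is the graph $K_{3,3}$.

\section{Preliminaries} \label{sec:prelim}

For Alexandrov spaces we refer to \cite{BGP}. We only use that the quotient of
a complete Riemannian manifold of curvature $\ge\kappa$ by a compact group of
isometries is an Alexandrov space of curvature $\ge\kappa$. Homology always
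means that of the underlying topological space.

The spaces below are locally compact and semialgebraic. The one-point
compactification $X^+=X\cup\{\infty\}$ of such a space is a finite complex; if
$X$ is compact, $\infty$ is an isolated point. We put
\[
   \beta_c(X;F)=\dim_F H_*(X^+,\infty;F),
\]
and omit $F$ when it is fixed. This number is a proper homotopy invariant, and
it equals $\beta(X)$ for compact $X$. For a closed subset $Z\subset X$, the long
exact sequence gives
\begin{equation} \label{eq:add}
   \beta_c(X)\le\beta_c(Z)+\beta_c(X\setminus Z).
\end{equation}
We also have $\beta_c(\R\times X)=\beta_c(X)$ and
$\beta_c([0,\infty)\times X)=0$. If $V\neq0$ is an orthogonal representation of
a compact group $G$ with unit sphere $S(V)$, then $(V/G)^+$ is the suspension
of $S(V)/G$, so that
\begin{equation} \label{eq:cone}
   \beta(S(V)/G)=\beta_c(V/G)+1.
\end{equation}

We shall use the following classical results.

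\begin{thm}[Smith, Floyd, Borel; see {\cite[Chapter III]{Br}}] \label{thm:smith}
Let $X$ be a finite $Q$-CW complex with fixed point set $X^Q$.
If $Q$ is a finite $p$-group, then $\beta(X^Q;\F_p)\le\beta(X;\F_p)$.
If $Q$ is a torus, then $\beta(X^Q;\Q)\le\beta(X;\Q)$.
\end{thm}

\begin{lem}[Transfer; see {\cite[Chapter III]{Br}}] \label{lem:transfer}
If a finite group $\Delta$ acts on $X$ and its order is invertible in $F$, then
$\beta_c(X/\Delta;F)\le\beta_c(X;F)$.
\end{lem}

\begin{thm}[\cite{Ar}] \label{thm:armstrong}
Let a finite group $G$ act on a simply connected closed manifold $M$. If $G$ is
generated by elements having fixed points, then $M/G$ is simply connected.
\end{thm}

A closed smooth manifold with a smooth action of a compact Lie group $G$ is a
finite $G$-CW complex \cite{Il}. Its quotient by a closed normal subgroup $K$
is therefore a finite $G/K$-CW complex. This covers all our uses of
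Theorem \ref{thm:smith}.

\section{Random quotients} \label{sec:random}

Let a finite group $G$ act isometrically on a flat torus or orthogonally on a
Euclidean space, denoted by $\tilde Y$. Let $G_0$ be a normal subgroup such that
$E=G/G_0$ is isomorphic to $\F_p^e$, where $p$ is a prime and $e\ge1$. Put
\[
   Y=\tilde Y/G_0,\qquad B=Y/E=\tilde Y/G.
\]
Since $E$ is abelian, all points of $Y$ over $b\in B$ have the same isotropy
group $E_b\subset E$. The set $A=\{b\in B\mid E_b\ne0\}$ is closed, and
$(B^+,A^+)$ is a finite CW pair. In this section the coefficient field is
$\F_p$.

\begin{asmp} \label{asmp:block}
\begin{enumerate}
\item $A^+$ has a finite CW structure, with $\infty$ as a vertex, such that on
  each open cell $\sigma\subset A$ the group $E_b$ is a constant group
  $E_\sigma$ of rank $e-\dim\sigma$;
\item $H_j(B^+,A^+)=0$ for $j<e$.
\end{enumerate}
\end{asmp}

Let $N$ be the number of cells in $A$ plus $\dim H_*(B^+,A^+)$.

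\begin{thm} \label{thm:random}
Under Assumption \ref{asmp:block}, for every $m\ge1$ there is a subgroup
$K\subset E^m$ such that
\[
   \beta_c(Y^m/K;\F_p)\ \ge\ \frac{N^m}{17(em+1)}.
\]
\end{thm}

We first replace $B^+$ by a chain complex of dimension $N$. By cellular
approximation of the attaching maps, $B^+$ is homotopy equivalent rel $A^+$ to
a finite complex $B'$ containing $A^+$, with the cells of
Assumption \ref{asmp:block}, as a subcomplex. We put $E_b=0$ for
$b\in B'\setminus A^+$. Let $C'\subset C$ be the cellular chain complexes of
$(A^+,\infty)$ and $(B',\infty)$. Choose homogeneous relative cycles
$h_1,\dots,h_l\in C$ representing a basis of $H_*(C/C')$, and set
\[
   \bar C=C'\oplus\langle h_1,\dots,h_l\rangle .
\]
This is a subcomplex of $C$ with acyclic quotient. As we work over a field,
there is a chain map $\rho:C\to\bar C$ which is the identity on $\bar C$.

The cells of $A$ and the $h_i$ form a basis of $\bar C$. Put $E_{h_i}=0$. For a
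basis element $v=v_1\otimes\cdots\otimes v_m$ of $\bar C^{\otimes m}$, put
\[
   E_v=E_{v_1}\times\cdots\times E_{v_m}\subset E^m,
\]
and call $w(v)=\dim_{\F_p}E_v$ the {\it weight} of $v$.

\begin{lem} \label{lem:weight}
The boundary operator of $\bar C^{\otimes m}$ is homogeneous of degree $+1$
with respect to the weight.
\end{lem}

\begin{proof}
It suffices to take $m=1$. On $C'$ the claim follows from
$w(\sigma)=e-\dim\sigma$. Since $E_\sigma\ne0$, all cells of $A$ have dimension
at most $e-1$. Each $h_i$ has weight $0$ and degree at least $e$, and
$\partial h_i\in C'$. Hence $\partial h_i$ is a combination, possibly zero, of
$(e-1)$-cells, and these have weight $1$.
\end{proof}

For a linear map $\lambda:E^m\to\F_p^r$, $r\ge0$, define
\[
   \chi(\lambda)=\sum_{v:\ \lambda(E_v)=\F_p^r}(-1)^{w(v)},
\]
where $v$ runs over the basis of $\bar C^{\otimes m}$.

\begin{lem} \label{lem:fixed}
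We have $\beta_c(Y^m/\ker\lambda)\ge|\chi(\lambda)|$.
\end{lem}

\begin{proof}
If $\lambda$ is not onto, then $\chi(\lambda)=0$. Suppose that it is onto, and
put $K=\ker\lambda$. The group $E^m/K\cong\F_p^r$ acts on $Y^m/K$ with quotient
$B^m$. A point over $b=(b_1,\dots,b_m)$ is fixed if and only if $K$ and
$E_{b_1}\times\cdots\times E_{b_m}$ generate $E^m$. Thus the fixed point set is
homeomorphic to
\[
   Z=\{\,b\in B^m\mid\lambda(E_{b_1}\times\cdots\times E_{b_m})=\F_p^r\,\}.
\]
Theorem \ref{thm:smith}, applied to $(Y^m/K)^+$, gives
$\beta_c(Y^m/K)\ge\beta_c(Z)$.

Now $Z^+$ lies in the $m$-fold smash power of $B^+$. Let $Z'$ be the subset of
the smash power of $B'$ consisting of the base point and the points satisfying
the same condition. It is a subcomplex, since isotropy groups can only grow on
the boundary of a cell. A map between any two of $B^+$, $B'$ which is the
identity on $A^+$ sends each point either to $\infty$ or to a point whose group
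contains the original one. Hence the homotopy equivalence rel $A^+$, its
inverse and the two homotopies, applied in every coordinate, show that
$Z^+\simeq Z'$.

The reduced chain complex $C(Z')\subset C^{\otimes m}$ is spanned by the
products of cells satisfying the condition on $\lambda$. Such a product stays
in $C(Z')$ if its factors outside $A$ are replaced by arbitrary elements of
$C$, because those factors contribute the zero group. Let $D$ be the span of
the basis elements $v$ with $\lambda(E_v)=\F_p^r$. The last observation gives
$D\subset C(Z')$. Since $\rho$ fixes the cells of $A$, the same reasoning gives
$\rho^{\otimes m}(C(Z'))\subset D$. As $\rho^{\otimes m}$ is the identity on
$D$, we see that $D=\rho^{\otimes m}(C(Z'))$ is a subcomplex and a retract of
$C(Z')$. Therefore
\[
   \beta_c(Z)=\dim H_*(C(Z'))\ge\dim H_*(D).
\]
By Lemma \ref{lem:weight}, $D$ is also a complex graded by the weight. Its
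Euler characteristic for that grading is $\chi(\lambda)$, so
$\dim H_*(D)\ge|\chi(\lambda)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $c_s$ be the number of basis elements of $\bar C^{\otimes m}$ of weight
$s$. Since $c_0+\cdots+c_{em}=N^m$, there is a $t$ with
$c_t\ge N^m/(em+1)$.

Put $\phi(s)=\prod_{i=1}^s(1-p^{-i})$, with $\phi(0)=1$. Choose
$\lambda:E^m\to\F_p^r$ uniformly among all linear maps. Its restriction to a
subspace of dimension $s$ is again uniformly distributed. That restriction is
onto with probability $0$ if $s<r$, and with probability
\[
   \prod_{j=0}^{r-1}(1-p^{j-s})=\frac{\phi(s)}{\phi(s-r)}
\]
if $s\ge r$. The mean value of $\chi(\lambda)$ is therefore
\begin{equation} \label{eq:mean}
   a_r=\sum_{s\ge r}(-1)^s c_s\,\frac{\phi(s)}{\phi(s-r)}.
\end{equation}
Write $\prod_{i\ge0}(1-p^{-i}z)=\sum_{j\ge0}u_jz^j$. Euler's identity
(see \cite[Chapter 2]{An}) states that this power series is the reciprocal of
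$\sum_{j\ge0}z^j/\phi(j)$. In other words, $\sum_{j=0}^{d}u_j/\phi(d-j)$ equals
$1$ for $d=0$ and $0$ for $d>0$. Together with \eqref{eq:mean}, this gives
\[
   \sum_{j\ge0}u_j\,a_{t+j}=(-1)^t c_t\,\phi(t),
\]
where the sum is finite. On the other hand,
\[
   \sum_{j\ge0}|u_j|\le\prod_{i\ge0}(1+2^{-i})<4.8,\qquad
   \phi(t)\ge\prod_{i\ge1}(1-2^{-i})>0.288 .
\]
It follows that $|a_r|\ge c_t/17$ for some $r$, and hence that
$|\chi(\lambda)|\ge c_t/17$ for some $\lambda$. By Lemma \ref{lem:fixed}, the
group $K=\ker\lambda$ has the required property.
\end{proof}

\section{Flat and spherical quotients} \label{sec:examples}

We apply Theorem \ref{thm:random} to three spaces $Y$.

\begin{ex} \label{ex:circle}
Let $G=E=\mathbb Z/2$ act on $Y=S^1$ by a reflection. Then $B$ is an interval
and $A$ consists of its end points. Assumption \ref{asmp:block} holds with
$p=2$, $e=1$ and $N=2+1=3$. This proves Theorem \ref{thm:flat}(1).
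\end{ex}

\begin{ex} \label{ex:hex}
Let $G=E=\mathbb Z/3$ act by rotations on the hexagonal torus
$Y=\C/\mathbb Z[e^{2\pi i/3}]$. Then $B$ is a $2$-sphere and $A$ consists of
three points. The groups $H_j(B,A)$ have dimensions $0,2,1$ for $j=0,1,2$.
Assumption \ref{asmp:block} holds with $p=3$, $e=1$ and $N=3+3=6$. This proves
Theorem \ref{thm:flat}(2).
\end{ex}

For the third space, let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}\subset\HH$, and let
$G\subset SO(4)$ be the group of order $32$ consisting of the maps
\[
   [a,b]:x\mapsto axb^{-1},\qquad a,b\in Q_8 .
\]
Let $G_0$ be the cyclic subgroup of order $4$ generated by $[i,1]$. It contains
$-1$, and $G/\{\pm1\}\cong\F_2^4$. Hence $G_0$ is normal and
$E=G/G_0\cong\F_2^3$.

\begin{lem} \label{lem:block}
For $\tilde Y=\HH$ and these groups, Assumption \ref{asmp:block} holds with
$p=2$, $e=3$ and $N=21$.
\end{lem}

\begin{proof}
The space $B$ is the open cone over $\Sigma=S^3/G$. At its vertex, $E_b=E$ has
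rank $3$. For $x\ne0$, the stabilizer $G_x$ maps isomorphically onto the
isotropy group in $E$, because $G_0$ acts freely on $\HH\setminus\{0\}$.

For $x\in S^3$, let $R_x\in SO(3)$ be the matrix of $v\mapsto xvx^{-1}$ in the
basis $i,j,k$. The map $x\mapsto R_x$ identifies $\Sigma$ with
$\Delta\backslash SO(3)/\Delta$, where $\Delta$ is the group of diagonal
matrices in $SO(3)$. The element $[a,b]$ fixes $x$ if and only if
$a=xbx^{-1}$. Thus
\[
   G_x\cong\{\,b\in Q_8\mid xbx^{-1}\in Q_8\,\}/\{\pm1\}.
\]
The number of entries $\pm1$ of $R_x$ is $0$, $1$ or $3$, and accordingly the
rank of $G_x$ is $0$, $1$ or $2$.

The signed permutation matrices give six points of $\Sigma$, one for each
permutation of three letters. Now fix one of the nine positions of a matrix,
and consider the matrices having an entry $\pm1$ there. After multiplying on
both sides by cyclic permutation matrices, which normalize $\Delta$, we may
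assume that it is the upper left position. Modulo $\Delta$, the matrices in
question are the rotations $R(\theta)$ about the first axis. Multiplication by
$\Delta$ on the two sides identifies $\theta$ with $-\theta$ and with
$\theta+\pi$. It preserves the absolute values of the entries, so no two values
in $[0,\pi/2]$ are identified. We obtain an arc in $\Sigma$ joining the two
permutations with an entry in the given position, and the isotropy group is
constant along its interior.

The singular set of $\Sigma$ is therefore a graph $\Gamma$ with six vertices
and nine edges, each even permutation being joined to each odd one. Thus
$\Gamma=K_{3,3}$, a connected graph with $b_1(\Gamma)=4$. The set $A$ is the
cone over $\Gamma$. It has one $0$-cell, six $1$-cells and nine $2$-cells, with
isotropy groups of ranks $3$, $2$ and $1$. This verifies
Assumption \ref{asmp:block}(1).

Since $G$ preserves the orientation of $S^3$, the links of $\Sigma$ are
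$2$-spheres, and $\Sigma$ is a closed $3$-manifold. If $a,b\in Q_8$ are both
imaginary, they are conjugate in $S^3$, so $[a,b]$ has a fixed point on $S^3$.
These elements generate $G$, because $[a,b][a',-b]=[aa',1]$ and
$[a,b][-a,b']=[1,bb']$ for imaginary $a,a',b,b'$. By
Theorem \ref{thm:armstrong}, $\Sigma$ is simply connected, and hence a homology
sphere. It follows that $H_j(\Sigma,\Gamma)$ has dimension $0,0,4,1$ for
$j=0,1,2,3$. Since $(B^+,A^+)$ is the suspension of $(\Sigma,\Gamma)$, its
homology lies in degrees $3$ and $4$. This verifies
Assumption \ref{asmp:block}(2), and $N=(1+6+9)+(4+1)=21$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Take $K\subset E^m$ given by Theorem \ref{thm:random} and
Lemma \ref{lem:block}, and let $G_K$ be its preimage in $G^m\subset SO(4m)$.
This is a finite $2$-group, and $Y^m/K=\R^{4m}/G_K$. By \eqref{eq:cone},
\[
   \beta(S^{4m-1}/G_K;\F_2)>\beta_c(Y^m/K;\F_2)\ge\frac{21^m}{17(3m+1)}.
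   \qedhere
\]
\end{proof}

When $E$ is replaced by a circle, no random choice is needed.

\begin{proof}[Proof of Theorem \ref{thm:flat}(3)]
Let $T=SO(2)^{2k}$ act on $(S^2)^{2k}$ by rotating the factors. The orbit space
is the cube $[-1,1]^{2k}$. Let $\lambda:T\to SO(2)^k$ be given by an integer
matrix all of whose $k\times k$ minors are nonzero, such as a Vandermonde
matrix, and let $K$ be the identity component of its kernel. Then
$X=(S^2)^{2k}/K$ has dimension $3k$. It is simply connected, being the orbit
space of a compact connected group acting on a simply connected manifold
\cite[Chapter II]{Br}.

A point of $X$ is fixed by $T/K$ if and only if the corresponding isotropy
group in $T$ is mapped onto $SO(2)^k$ by $\lambda$. This happens exactly when
at least $k$ of its coordinates are poles. The fixed point set is therefore the
$k$-skeleton $Z$ of the cube. As $\sigma$ runs over the $k$-faces of
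$[-1,1]^{2k-1}$, the $k$-cycles $\partial(\sigma\times[-1,1])$ of $Z$ are
linearly independent, since each face $\sigma\times\{1\}$ occurs in only one of
them. As $Z$ has no $(k+1)$-cells, Theorem \ref{thm:smith} yields
\[
  \beta(X;\Q)\ge\binom{2k-1}{k}2^{k-1}=\binom{2k}{k}2^{k-2}
  \ge\frac{2^{3k}}{8\sqrt k}\ge\frac{2^n}{5\sqrt n}.
\]
Finally, $\beta(X;F)\ge\beta(X;\Q)$ for every field $F$.
\end{proof}

\begin{rem} \label{rem:limit}
Each of our examples has the form $M/G$, where $M$ is closed and nonnegatively
curved and $G$ is compact. Embed $G$ in a compact connected Lie group $H$ with a
bi-invariant metric. The closed manifolds $(M\times\epsilon H)/G$ have
nonnegative curvature by O'Neill's formula, and they collapse to $M/G$ as
$\epsilon\to0$.
\end{rem}

\section{Betti numbers of abelian quotients} \label{sec:upper}

In this section we prove Theorem \ref{thm:upper} by adding one sphere at a
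time. Fix a field $F$ and a number $a\in\{2,3\}$. Let $K$ be a compact abelian
Lie group. Throughout, $Y$ denotes a finite product of orthogonal
representations of $K$ and of unit spheres of positive dimension in such
representations. In particular $Y$ is a connected manifold. We put
\[
   \gamma(Y)=\sup_{L}\ a^{-\dim Y/L}\,\beta_c(Y/L),
\]
where $L$ runs over the closed subgroups of $K$. If $Y$ is a point, then
$\gamma(Y)=1$. Replacing $K$ by a closed subgroup does not increase $\gamma$.

Every orthogonal representation of $K$ is a sum of {\it lines} $\R$, on which
$K$ acts by signs, and {\it planes} $\C$, on which $K$ acts by rotations. In
both cases the action may be trivial.

\begin{lem} \label{lem:dim}
Let $W\ne0$ be an orthogonal representation, let $L\subset K$ be closed, and
put $n=\dim(W\times Y)/L$. Then $\dim Y/L\le n-1$. If equality holds and
$\dim W\ge2$, then the kernel $L_0$ of the action of $L$ on $Y$ is transitive
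on $S(W)$, and $\beta_c((W\times Y)/L)=0$.
\end{lem}

\begin{proof}
As $L$ is abelian and $Y$ is connected, the principal isotropy group of $Y$ is
$L_0$. Hence $n=\dim Y/L+1+\dim S(W)/L_0$. If the last term vanishes and $S(W)$
is connected, then $L_0$ is transitive on $S(W)$. In that case
$(W\times Y)/L=[0,\infty)\times Y/L$.
\end{proof}

\begin{lem} \label{lem:steps}
For a plane $\C$ with unit circle $S^1$, and for a line $\R$, we have
\begin{enumerate}
\item $\gamma(S^1\times Y)\le\gamma(Y)$;
\item $\gamma(\C\times Y)\le(a^{-1}+a^{-2})\,\gamma(Y)$;
\item $\gamma(\R\times Y)\le 2a^{-1}\gamma(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $L$. In each case let $X$ be the quotient of the product by $L$, let
$n=\dim X$, and let $L'$ be the kernel of the action of $L$ on the first factor.

(1) If $L$ is transitive on $S^1$, then $X=Y/L'$. Otherwise $X$ is a bundle over
a circle with fiber $Y/L'$ of dimension $n-1$. Applying \eqref{eq:add} to one
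fiber, we get $\beta_c(X)\le2\gamma(Y)a^{n-1}\le\gamma(Y)a^n$.

(2) By Lemma \ref{lem:dim} we may assume that the closed subset $Y/L$ of $X$
has dimension at most $n-2$. Its complement is
$(0,\infty)\times(S^1\times Y)/L$. Thus (1) and \eqref{eq:add} give
$\beta_c(X)\le\gamma(Y)(a^{n-2}+a^{n-1})$.

(3) If $L'=L$, then $X=\R\times Y/L$. Otherwise the complement of $Y/L$ in $X$
is $(0,\infty)\times Y/L'$. In both cases $\beta_c(X)\le2\gamma(Y)a^{n-1}$.
\end{proof}

\begin{lem} \label{lem:sphere}
Suppose that $a=3$, or that $a=2$ and $\operatorname{char}F\ne2$. Then
$\gamma(S(V)\times Y)\le\gamma(Y)$ for every orthogonal representation $V$ with
$\dim V\ge2$.
\end{lem}

\begin{proof}
We use induction on $\dim V$, for all $K$ and $Y$ at once. Since $K$ may be
replaced by any closed subgroup, it suffices to show that
\[
   \beta_c(X)\le\gamma(Y)a^n,\qquad\text{where } X=(S(V)\times Y)/K,\quad
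   n=\dim X.
\]

Suppose that $a=2$, and decompose $V$ into lines and planes. The subgroup
acting trivially on these lines has index a power of $2$. By
Lemma \ref{lem:transfer} we may replace $K$ by this subgroup. Pairing up the
trivial lines, we may thus assume that $V$ is a sum of planes and at most one
trivial line.

Put $\theta=3/4$ if $a=2$, and $\theta=2/3$ if $a=3$. Then
$\theta+a^{-2}\le1$. By Lemma \ref{lem:steps},
\begin{equation} \label{eq:theta}
   \gamma(W\times Y)\le\theta\,\gamma(Y)
\end{equation}
for every nonzero sum of planes $W$, and for every $W\ne0$ when $a=3$.

\medskip
{\it Case 1. $V$ is a sum of planes.} If $\dim V=2$, we apply
Lemma \ref{lem:steps}(1). Otherwise write $V=W\oplus\C$, where $W$ is a sum of
planes, and consider the closed subset $Z=(S(W)\times Y)/K$ of $X$. Its
complement is $(W\times S^1\times Y)/K$. If $\dim Z\le n-2$, then the induction
hypothesis, \eqref{eq:theta} and Lemma \ref{lem:steps}(1) give
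\[
   \beta_c(X)\le(a^{-2}+\theta)\gamma(Y)a^n\le\gamma(Y)a^n.
\]
Suppose that $\dim Z>n-2$. The sphere $S(W)$ has the invariant neighborhood
$\C\times S(W)$ in $S(V)$. Lemma \ref{lem:dim}, applied to $\C$ and
$S(W)\times Y$, gives a subgroup which acts trivially on $W\times Y$ and
transitively on the unit circle of $\C$. Dividing by it first, we find that
$X=(D(W)\times Y)/K$, where $D(W)$ is the closed unit ball. This space is
properly homotopy equivalent to $Y/K$, which has dimension at most $n$, and the
bound follows.

\medskip
{\it Case 2. $V=W\oplus\R$ with a trivial line $\R$.} Here $S(V)$ is the union
of a fixed point and a copy of $W$, so
\[
   \beta_c(X)\le\beta_c(Y/K)+\beta_c((W\times Y)/K).
\]
If $a=3$, the right side is at most $(\frac13+\frac23)\gamma(Y)a^n$. If $a=2$,
then $W$ is a sum of planes. By Lemma \ref{lem:dim}, either $\dim Y/K\le n-2$
and the right side is at most $(\frac14+\frac34)\gamma(Y)a^n$, or the second
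term vanishes and the first is at most $\frac12\gamma(Y)a^n$.

\medskip
{\it Case 3. $V$ contains a line, but no trivial line.} This occurs only for
$a=3$. Write $V=W\oplus\R$. The closed subset $Z=(S(W)\times Y)/K$ has
dimension $n-1$, and $\beta_c(Z)\le\gamma(Y)a^{n-1}$. Indeed, if $\dim W\ge2$
this follows from the induction hypothesis. If $\dim W=1$, then $K$ exchanges
the two points of $S(W)$, so $Z$ is the quotient of $Y$ by a subgroup of index
two. The complement of $Z$ is $(W\times Y)/K'$, where $K'$ is the kernel of the
action on $\R$. Hence $\beta_c(X)\le(\frac13+\frac23)\gamma(Y)a^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper} and Corollary \ref{cor:rate}]
Starting from a point and applying Lemma \ref{lem:sphere} to the factors of $M$
in turn, we obtain $\gamma(M)\le1$. This is Theorem \ref{thm:upper}. The lower
bounds in the corollary follow from Theorem \ref{thm:flat}(1) and (3). Here we
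use that Betti numbers depend only on the characteristic of the field, and in
(3) we multiply by one or two circles when $n$ is not divisible by $3$.
\end{proof}

\begin{rem} \label{rem:abelian}
Lemma \ref{lem:steps} holds with $a=2$ over every field, and gives
$\gamma(V)\le1$ for every representation $V$. By \eqref{eq:cone}, an
$n$-dimensional quotient of a round sphere by a compact abelian group of
isometries satisfies $\beta\le2^{n+1}+1$ over every field. The groups in
Theorem \ref{thm:sphere} are therefore necessarily nonabelian for large $n$.
\end{rem}

The examples which exceed $2^n$ do so only through their torsion, by
Lemma \ref{lem:transfer}. The same lemma extends Theorem \ref{thm:upper}, over
$\Q$, to every compact group of isometries of $M$ whose identity component is
abelian. This suggests that the rational form of Gromov's bound may survive
singularities.

\begin{conj}
Every compact $n$-dimensional Alexandrov space $X$ of nonnegative curvature
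satisfies $\beta(X;\Q)\le2^n$.
\end{conj}

By Theorem \ref{thm:flat}(3), the base $2$ could not be lowered even for simply
connected spaces.

\end{document}
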